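\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{sled}{Corollary}
\theoremstyle{definition}
\newtheorem*{zam}{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
\Large\textsf{On finite volume quotients of the Lorentz groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Gu\'eritaud, Kassel and Tholozan described the quotients of
$G=\SO_0(n,1)$ by discrete subgroups of $G\times G$ under an assumption of
geometric finiteness. Tholozan conjectured that this assumption holds
whenever the quotient has finite volume. We prove the conjecture for all
$n\ge2$: a torsion-free discrete subgroup that acts properly on $G$ with
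finite covolume projects isomorphically onto a lattice in one of the factors.
Finite generation is not assumed. The proof starts from a version of the
Fixed point lemma of Bibikov and Zhgoon.
\end{quote}

\section{Introduction}

We realize $X=\mathbb H^n$, $n\ge2$, as the upper sheet of the hyperboloid
$\langle x,x\rangle=1$, where $\langle x,y\rangle=x_0y_0-x_1y_1-\ldots-x_ny_n$.
Then $\langle x,y\rangle=\cosh d(x,y)$. The closed ball is written $B(x,s)$
and its volume $\nu(s)$. Let $G=\SO_0(n,1)$, and let $K\simeq\SO(n)$ be the
stabilizer of a point $o\in X$. The Haar measure is normalized so that
$\{g:go\in B\}$ has measure $\vol(B)$. The letter $C$ stands for positive
constants that depend only on $n$.

The group $G\times G$ acts on $G$ by $(a,b)\cdot g=bga^{-1}$. Throughout,
$\Lambda\subset G\times G$ is a torsion-free discrete subgroup acting properly
discontinuously, and $V=\vol(\Lambda\backslash G)$. For $n=2$ the quotient is a
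complete anti-de Sitter $3$-manifold. By a theorem of
Kassel~\cite[Theorem 1.3]{Kas}, which extends~\cite{KR,Kob}, we may interchange
the factors so that $\Lambda=\{(\gamma,\rho(\gamma)):\gamma\in\Gamma\}$. Here
$\Gamma\subset G$ is discrete, $\rho\colon\Gamma\to G$ is a homomorphism, and
\begin{equation}\label{proper}
d(o,\gamma o)-d(o,\rho(\gamma)o)\to+\infty
\end{equation}
as $\gamma$ leaves the finite subsets of $\Gamma$. We put $M=\Gamma\backslash X$
and identify functions on $M$ with invariant functions on $X$. A map
$f\colon X\to X$ is \emph{equivariant} if $f\gamma=\rho(\gamma)f$ for all
$\gamma\in\Gamma$.

For geometrically finite $\Gamma$, Gu\'eritaud and Kassel~\cite{GK} proved that
there is an equivariant map with Lipschitz constant less than $1$. Using it,
Tholozan~\cite{Th} computed $V$ and showed that such a group is a lattice if
$V<\infty$. For general $\Gamma$ a contraction need not exist. Tholozan
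conjectured that $V<\infty$ forces $\Gamma$ to be geometrically
finite~\cite[\S1.1]{Th}.\footnote{In the arXiv version the sentence stating the
conjecture contains the word ``cocompactly'' next to ``with finite covolume''.
We assume only finite covolume.} One cannot simply compare $V$ with $\vol(M)$,
since for $n=2$ their ratio can be arbitrarily small~\cite[Theorem 2]{Th}.

Our starting point is the argument of Bibikov and Zhgoon~\cite{BZ}. They fold
$X$ onto the chamber of a reflection group and label an isometry by a fixed
point of its composition with the folding. The label is unique because folding
does not increase distances, and comparing the volumes of the resulting tiles
gives an identity for determinants. We replace the folding by a nonexpanding
equivariant map. For strict contractions this use of fixed points is due
to~\cite{GK} and the volume computation to~\cite{Th}.

The plan is the following. Section~\ref{s2} contains the Fixed point lemma,
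which bounds the volume lost by our map in terms of $V$. In section~\ref{s3} we
show that a small loss of volume gives a bounded loss of length along broken
geodesics. In section~\ref{s4} we prove the conjecture (Theorem~\ref{main}), and
in section~\ref{s5} we describe the quotients of finite volume.

\section{Fixed point lemma}\label{s2}

The first lemma is an equivariant statement of Kirszbraun type; compare~\cite{GK}
for geometrically finite groups.

\begin{lemm}\label{map}
There exists an equivariant $1$-Lipschitz map $f\colon X\to X$.
\end{lemm}

\begin{proof}
By~\eqref{proper} the ratio $\langle o,\rho(\gamma)o\rangle/\langle o,\gamma o\rangle$
tends to zero. Choose $t\in(0,1]$ so that it never exceeds $t^{-2}$. Let
$F\subset X$ be a finite union of orbits and $f\colon F\to X$ an equivariant
map. We consider the \emph{movable} pairs $(x,fx)$, $x\in F$, and the
\emph{fixed} pairs $(\gamma o,t\rho(\gamma)o)$, $\gamma\in\Gamma$. Put
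$$\lambda(f)=\sup\frac{\langle y,y'\rangle}{\langle x,x'\rangle}\ge1,$$
the supremum being over all couples of pairs $(x,y)$, $(x',y')$. As a couple
goes to infinity modulo $\Gamma$, its ratio tends to zero, locally uniformly in
$f$. So $\lambda(f)$ is continuous and is attained on finitely many orbits of
couples, which we call extremal. Since
$t\langle fx,o\rangle\le\lambda(f)\langle x,o\rangle$, the function $\lambda$ has
a minimum. Among the minimizers take one with the fewest extremal orbits.

Suppose that $\lambda>1$. Then some movable pair $(x,y)$ belongs to an extremal
couple. Let $(x_i,y_i)$ be all its partners in such couples. If a vector $v$
tangent to $X$ at $y$ had $\langle v,y_i\rangle<0$ for all $i$, we could move the
orbit of $y$ slightly along $v$. This would decrease all extremal ratios
involving this orbit, contrary to the choice of $f$. Hence $y=\sum\beta_iy_i$
with $\beta_i\ge0$. For $z=\sum\beta_ix_i$ we get
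$1=\langle y,y\rangle=\lambda\langle x,z\rangle$, and therefore
$$1=\sum\beta_i\beta_j\langle y_i,y_j\rangle\le\lambda\langle z,z\rangle
\le\lambda\langle x,z\rangle^2=1/\lambda,$$
a contradiction.

Thus $f$ is $1$-Lipschitz on $F$ and $t\langle fx,o\rangle\le\langle x,o\rangle$.
Now exhaust a countable dense invariant subset of $X$ by sets $F$ and pass to a
pointwise convergent subsequence.
\end{proof}

From now on such a map $f$ is fixed. The function
$$\theta=1+(-1)^n\det df$$
is defined almost everywhere, invariant and nonnegative. We call a fixed point
$x$ of $g^{-1}f$ \emph{regular} if $f$ is differentiable at $x$ and $1$ is not
an eigenvalue of $d_x(g^{-1}f)$. Let $D$ be a Borel set meeting each
$\Gamma$-orbit once, and let $E$ be the set of $g\in G$ for which $g^{-1}f$ has a
regular fixed point in $D$.

\begin{lemm}[Fixed point lemma]\label{fix}
For each $g\in G$ there is at most one $\gamma\in\Gamma$ with
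$g\in\rho(\gamma)E\gamma^{-1}$. Moreover, $\vol(E)=\int_M\theta$.
\end{lemm}

\begin{proof}
1. A nonexpanding map that fixes two points fixes the segment between them. So
if $g^{-1}f$ has a regular fixed point, it has no other fixed points. Replacing
$g$ by $\rho(\gamma)g\gamma^{-1}$ moves this point by $\gamma$. This gives the
first claim.

2. Choose a smooth map $s\colon X\to G$ with $s(x)o=x$. The elements $g$ with
$gx=fx$ are
$$\Psi(x,k)=s(fx)\,k\,s(x)^{-1},\qquad k\in K.$$
Let $A$ be the differential of $s(fx)^{-1}fs(x)$ at $o$. Write
$\mathfrak g=T_oX\oplus\mathfrak k$. After left and right translations, which
preserve the Haar measure, $d\Psi$ is block triangular with diagonal blocks
$k^{-1}A-1$ and $1$. Since $\|A\|\le1$, the absolute value of the Jacobian is
$\det(1-k^{-1}A)$. It is nonzero exactly when $x$ is regular, and by part 1 the
map $\Psi$ is injective on this set.

The group $\SO(n)$ has no nonzero invariants in $\bigwedge^i\mathbb R^n$ for
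$0<i<n$. Hence the mean of $\det(1-k^{-1}A)$ over $K$ equals $1+(-1)^n\det A$.
The area formula completes the proof.
\end{proof}

\begin{sled}\label{vol}
We have $\int_M\theta\le V$.
\end{sled}

\begin{zam}
The mean over $K$ corresponds to the identity $\sum\det(1-hw^{-1})=|W_0|$
in~\cite{BZ}. In our case the tiles need not cover $G$: for $\Gamma=1$ and an
isometry $f$ the set $E$ can be empty. The next lemma excludes such examples when
$V$ is finite.
\end{zam}

\begin{lemm}\label{rec}
If $V<\infty$, then the geodesic flow on $T^1M$ is conservative.
\end{lemm}

\begin{proof}
For $s\ge1$ let $U=\{g:d(o,go)\le s\}$. Apply the Cauchy--Schwarz inequality to
the function that counts the points of a $\Lambda$-orbit in $U$. We obtain
$$\nu(s)^2\le V\sum_{\gamma\in\Gamma}\vol\{g\in U:\rho(\gamma)g\gamma^{-1}\in U\}.$$
Put $a=d(o,\gamma o)$. For fixed $go$, the point $g\gamma^{-1}o$ is uniformly
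distributed on a sphere of radius $a$, and it has to lie in a given ball of radius
$s$. Thickening the sphere to a shell, we see that the probability of this is at
most
$$\frac{\nu(s+1)}{\nu(a+1)-\nu(a)}\le C\nu(s)e^{-(n-1)a}.$$
Therefore
$$1\le V\sum_{\gamma\in\Gamma}\min\bigl(\nu(s)^{-1},\,Ce^{-(n-1)d(o,\gamma o)}\bigr).$$
If the series $\sum e^{-(n-1)d(o,\gamma o)}$ converged, the right side would tend
to zero as $s\to\infty$. So it diverges. By the Hopf--Tsuji--Sullivan
theorem~\cite{Sul}, this is equivalent to conservativity of the geodesic flow
with respect to the Liouville measure.
\end{proof}

\section{Chains related to a nonexpanding map}\label{s3}

In this section and in Lemmas~\ref{supp} and~\ref{osc} we assume that $V<\infty$.

A \emph{chain} is a sequence $x_0,\ldots,x_m\in X$, $m\ge0$, with
$d(x_i,x_{i+1})>L$ and $\angle x_{i-1}x_ix_{i+1}>\pi/4$. We take $L$ so large
that the following holds: if a side of a triangle is longer than $L$ and one
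adjacent angle is at least $\pi/8$, then the other is less than $\pi/16$. By
induction $\angle x_0x_ix_{i-1}<\pi/16$, and likewise
$\angle x_mx_ix_{i+1}<\pi/16$. Hence $\angle x_0x_ix_m>\pi/8$ for $0<i<m$, and
all $x_i$ lie within an absolute distance $R$ of the segment $[x_0,x_m]$. We also
require $L\ge2R+1$ and put $r=L+4$.

The loss of length is measured by the nonnegative functions
$$\delta(x,y)=d(x,y)-d(fx,fy),\qquad q(x,y)=\langle x,y\rangle-\langle fx,fy\rangle,$$
and by $\kappa(x,y)=q(x,y)/\langle x,y\rangle<1$. We always have
$\kappa\le\delta$. If $d(x,y)\ge1$, convexity of $\cosh$ gives
$\min(\delta,1)\le3\kappa$. The loss of volume is measured by
$$\eps(x)=\int_{B(x,3r)}\theta.$$
This function is continuous, and it is integrable on $M$ by
Corollary~\ref{vol}. The \emph{cost} of a pair is
$$c(x,y)=\kappa(x,y)+\eps(x)+\eps(y),$$
and the cost of a chain is $\sum c(x_i,x_{i+1})$.

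\begin{lemm}\label{loc}
If $x'\in B(x,r)$ and $y'\in B(y,r)$, then $\kappa(x',y')\le Cc(x,y)$. In
particular, $\kappa\le C\eps(x)$ for any two points of $B(x,r)$.
\end{lemm}

\begin{proof}
1. Let $h(s)=\nu(s)/\nu'(s)$. Comparing derivatives we get
$$(n-1)\int_0^s\sinh^{n-1}u\,du<\frac{\sinh^ns}{\cosh s}.$$
Hence $h'=1-(n-1)h\coth s>0$ for $s>0$, while $h'(0)=1/n$.

Take $p\in B(x,r)$. The volume form of $X$ has a rotationally symmetric
primitive of norm $h(d(fp,\cdot))$. Apply the Stokes formula to its pullback by
$f$ on $B(p,s)$, $s\le2r$. As $f$ is $1$-Lipschitz,
$$\eps(x)\ge\nu(s)-\Bigl|\int_{B(p,s)}\det df\Bigr|
\ge\int_{\partial B(p,s)}\bigl(h(s)-h(d(fp,fz))\bigr)\,dz .$$
The last integrand is at least $\delta(p,z)/C$. Integrating over $s$ we obtain
\begin{equation}\label{mean}
\int_{B(x,r)}q(p,z)\,dz\le C\eps(x)\qquad\text{for all }p\in B(x,r).
\end{equation}

2. We show that for every $y\in X$
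\begin{equation}\label{harn}
\kappa(x',y)\le C\bigl(\kappa(x,y)+\eps(x)\bigr).
\end{equation}
Since $\kappa<1$, we may assume that $\eps(x)$ is small. Let $x''$ be symmetric
to $x'$ with respect to $x$, so that $x'+x''=2\langle x,x'\rangle x$. Fix $n+1$
small balls in $B(x,r)$ such that any choice of one point from each gives a basis
of the Minkowski space. Up to isometry they can be taken independent of $x$.

By~\eqref{mean} and averaging, there are points $z_0,\ldots,z_n$, one in each
ball, for which all the numbers $q(z_i,z_j)$, $q(x,z_i)$, $q(x',z_i)$,
$q(x'',z_i)$ are at most $C\eps(x)$. Then the vectors $fz_i$ form a basis whose
Gram matrix has bounded inverse. The vector
$$w=2\langle x,x'\rangle fx-fx'-fx''$$
satisfies $|\langle w,fz_i\rangle|\le C\eps(x)$. So $w=\sum\beta_ifz_i$ with
$|\beta_i|\le C\eps(x)$, and
$$|\langle w,fy\rangle|\le C\eps(x)\sum\langle z_i,y\rangle\le C\eps(x)\langle x,y\rangle.$$
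On the other hand,
$$q(x',y)\le q(x',y)+q(x'',y)=2\langle x,x'\rangle q(x,y)+\langle w,fy\rangle.$$
Division by $\langle x',y\rangle\ge e^{-r}\langle x,y\rangle$ gives~\eqref{harn}.
Applying~\eqref{harn} to each of the two arguments proves the lemma.
\end{proof}

\begin{lemm}\label{chain}
There is $T=T(n)>0$ such that $\delta(x_0,x_m)\le5$ for every chain of cost less
than $3T$.
\end{lemm}

\begin{proof}
1. We may assume that $d(x_0,x_m)>5$. Divide $[x_0,x_m]$ by points
$z_0,\ldots,z_N$ into equal parts of length $t\in[1,2]$, and put
$\eta_j=\delta(z_{j-1},z_{j+1})$. Let $p_i$ be the point of $[x_0,x_m]$ nearest
to $x_i$. Let $I_i$ be the part of $[x_0,x_m]$ within distance $4$ of
$[p_i,p_{i+1}]$. Every segment $[z_{j-1},z_{j+1}]$ lies in some $I_i$.

The length of $I_i$ is at least $1$, and its ends are within distance $r$ of
$x_i$ and $x_{i+1}$. For small $T$, Lemma~\ref{loc} shows that the value of
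$\delta$ on these ends is at most $Cc(x_i,x_{i+1})$. By the triangle inequality
$\delta$ is superadditive along a geodesic. Treating even and odd $j$ separately,
we obtain $\sum\eta_j\le CT$.

2. The function $\sinh(d/2)$ satisfies Ptolemy's inequality. Indeed, in the upper
half-space model it equals $|a-b|/(2\sqrt{a_nb_n})$, and the inequality becomes
the Euclidean one. Put $\sigma_j=\sinh\frac12d(fz_0,fz_j)$ and $\tau=e^{t/2}$, so
that $\sigma_j\le\tau^j$. For the points $fz_0,fz_{j-1},fz_j,fz_{j+1}$ we get
$$\sigma_{j+1}+\sigma_{j-1}\ge\frac{\sinh(t-\eta_j/2)}{\sinh(t/2)}\,\sigma_j
\ge(\tau+\tau^{-1}-C\eta_j)\sigma_j .$$
Hence the numbers $\Delta_j=\tau^{-j}(\sigma_{j+1}-\tau^{-1}\sigma_j)$ satisfy
$\Delta_j\ge\Delta_{j-1}-C\eta_j$. For small $T$ we have
$\Delta_0=\sigma_1\ge\sinh\frac12(t-\eta_1)\ge1/4$, and then
$\Delta_{N-1}\ge1/8$. Thus $\sigma_N\ge\tau^{N-1}/8$, which gives
$d(fx_0,fx_m)\ge Nt-5$.
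\end{proof}

Fix $\mu=\mu(n)\le1$ smaller than the Margulis constant. For $n=2$ a thin collar
may separate $M$, so we need to estimate the cost of crossing it.

\begin{lemm}\label{collar}
Let $n=2$, and let $\gamma\in\Gamma$ be hyperbolic. If $p,p'$ are symmetric with
respect to its axis and $d(p,\gamma p)=\mu$, then
$\kappa(p,p')\le C(\eps(p)+\eps(p'))$.
\end{lemm}

\begin{proof}
Let $w$ be the distance from $p$ to the axis. If $w\le1$, apply
Lemma~\ref{loc}. So let $w>1$. We may assume that $\eps(p)$ and $\eps(p')$ are
small.

The triangle $(\gamma^{-1}p,p,\gamma p)$ has two sides equal to $\mu$ and is
inscribed in a curve of constant curvature between $\tanh1$ and $1$. Up to
isometry, all such triangles form a compact family of nondegenerate triangles. We
claim that $f$ sends its vertices to those of a nondegenerate triangle of the
opposite orientation. Otherwise take a sequence of counterexamples with
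$\eps(p)\to0$ and normalize them by elements of $G$. A subsequence of the maps
converges on $B(p,r)$, and the limit is an isometry by Lemma~\ref{loc}. The
integrals of the Jacobians converge and $\theta=1+\det df$, so this isometry
reverses orientation, a contradiction.

The triangles at $p$ and $p'$ have opposite orientations. Hence the same is true
of the triangles $(g^{-1}y,y,gy)$ for $g=\rho(\gamma)$ and $y=fp$, $y=fp'$. In
particular $g^2\ne1$. Such a triangle degenerates only when $y$ is fixed by $g$
or lies on its axis. It follows that $g$ is hyperbolic and that its axis
separates $fp$ from $fp'$.

Let $\ell$, $\ell_1$ be the translation lengths of $\gamma$, $g$. Then
$\ell_1\le\ell$, since $f$ is nonexpanding. Let $w_1$ be the distance from $fp$
to the axis of $g$. By Lemma~\ref{loc},
\begin{align*}
\sinh(\ell_1/2)\cosh w_1&=\sinh\tfrac12d(fp,gfp)\\
&\ge(1-C\eps(p))\sinh(\mu/2)=(1-C\eps(p))\sinh(\ell/2)\cosh w .
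\end{align*}
As $w>1$, this gives $w_1\ge w-C\eps(p)$. The same holds for $p'$, and so
$\delta(p,p')\le C(\eps(p)+\eps(p'))$.
\end{proof}

\begin{lemm}\label{ray}
If $\vol(M)=\infty$, then there are distinct points $y_0,y_1,\ldots\in X$ such
that $\sum c(y_k,y_{k+1})<\infty$ and
\begin{equation}\label{sum}
\sum_k\int_{B(y_k,3r+1)}F\le C\int_MF
\end{equation}
for every measurable function $F\ge0$ on $M$.
\end{lemm}

\begin{proof}
Let $M_\mu\subset M$ be the set of points whose lifts are moved by at least $\mu$
by all nontrivial elements of $\Gamma$. We use the thick--thin
decomposition~\cite[Chapter D]{BP}. If $M_\mu$ is compact, then $M$ has finite
volume. The components of $M\setminus M_\mu$ are tubes and cusps. The boundary of
a lifted component meets exactly once each ray orthogonal to the axis, or each
geodesic ending at the parabolic point, respectively. So these boundaries are
connected, except for tubes when $n=2$. Thus $M_\mu$ is connected for $n\ge3$.
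For $n=2$ it becomes connected after adding the tubes.

Take a maximal $\mu$-separated subset of $M_\mu$. It is infinite, and its
preimage $\mathcal N\subset X$ is $\mu$-separated. Every ball of radius $3r+1$
contains at most $C$ points of $\mathcal N$. Hence~\eqref{sum} holds for any
points of $\mathcal N$ taken from distinct orbits.

Join $y,y'\in\mathcal N$ by an edge if $d(y,y')\le3\mu$. For $n=2$ add one more
orbit of edges for each tube. Namely, take $p,p'$ on the boundary of a lift of the
tube as in Lemma~\ref{collar}, and join two points of $\mathcal N$ that are within
distance $\mu$ of $p$ and $p'$. By Lemmas~\ref{loc} and~\ref{collar}, every edge
satisfies
$$c(y,y')\le C\int_{B(y,3r+1)}\theta+C\int_{B(y',3r+1)}\theta .$$
The quotient graph is infinite, connected and locally finite, so it contains an
infinite simple path. Let $y_0,y_1,\ldots$ be a lift of this path. Its cost is
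finite by~\eqref{sum} for $F=\theta$.
\end{proof}

\section{Quotients of finite volume}\label{s4}

Lemma~\ref{chain} does not apply to the sequence $y_k$, since its steps may be
short and it may turn back. We shall use the geodesic flow to show that, on
average, turning costs little.

Let $Q\subset M$ be a bounded open set and $\widetilde Q\subset X$ its preimage.
Give a chain that starts in $\widetilde Q$ the \emph{value}
$\max(T-\mathrm{cost},0)$. We say that a chain \emph{can be continued along} a
unit vector $v$ at its last point $x_m$ if $m=0$, or if $v$ makes an angle
greater than $\pi/4$ with the direction from $x_m$ to $x_{m-1}$.

Let $\psi(x)$ be the supremum of the values of the chains from $\widetilde Q$ to
$x$. For a unit vector $v$ at $x$, let $\Phi(v)$ be the same supremum over those
chains that can be continued along $v$. The supremum of the empty set is taken to
be zero. Both functions are invariant and lower semicontinuous, and they equal
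$T$ over $\widetilde Q$. Put
$$\omega(x)=\psi(x)-\min_{v\in T^1_xX}\Phi(v)\ge0 .$$
Adding one step to a chain, we get
\begin{equation}\label{step}
\psi(y)\ge\psi(x)-\omega(x)-c(x,y)\qquad\text{whenever }d(x,y)>L.
\end{equation}
Taking a maximizing sequence of chains whose last directions converge, we also see
that
\begin{equation}\label{cap}
\Phi(v)=\psi(x)\quad\text{for all }v\in T^1_xX\text{ outside a cap of radius }\pi/4 .
\end{equation}
Such a cap occupies at most a quarter of the sphere.

Let $\phi$ be the geodesic flow at time $L+1$. We normalize the Liouville measure
so that it projects to the volume on $M$. For $v\in T^1X$, denote by $\hat c(v)$
the cost of the pair of base points of $\phi^{-1}v$ and $v$. By Lemma~\ref{loc},
$\hat c$ is integrable on $T^1M$. It does not depend on $Q$.

\begin{lemm}\label{supp}
The set $\{\psi>0\}\subset M$ has finite volume.
\end{lemm}

\begin{proof}
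Assume the contrary. By~\eqref{cap} the set
$$P=\{v\in T^1M:\Phi(v)>0,\ \Phi(-v)>0\}$$
has infinite measure. By Lemma~\ref{rec} the map $\phi$ is conservative, so
almost every $v\in P$ has a first return time $N(v)\ge1$. The sets
$\phi^i\{v\in P:N(v)\ge i\}$, $i\ge1$, are pairwise disjoint. Therefore
$$\int_P\sum_{i=1}^{N(v)}\hat c(\phi^iv)\,dv\le\int_{T^1M}\hat c<\infty .$$
Hence there are vectors $v\in P$, arbitrarily far from $Q$, for which this sum is
less than $T$.

Lift such a vector to $X$ and put $v'=\phi^{N(v)}v$. Join the following three
chains, each of cost less than $T$: a chain from $\widetilde Q$ that can be
continued along $v$; the geodesic steps from $v$ to $v'$; and the reverse of a
chain from $\widetilde Q$ that can be continued along $-v'$. The result is a
chain with ends $x_0,x_m\in\widetilde Q$. By Lemma~\ref{chain},
$\delta(x_0,x_m)\le5$.

The segment $[x_0,x_m]$ passes within distance $R$ of the base point of $v$, so
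it can be made arbitrarily long. Write $\widetilde Q=\Gamma Q_0$ with $Q_0$
bounded, and translate the chain so that $x_0\in Q_0$ and $x_m\in\gamma Q_0$. Then
$d(o,\gamma o)-d(o,\rho(\gamma)o)$ differs from $\delta(x_0,x_m)$ by a bounded
amount. So it is bounded for infinitely many $\gamma$, which
contradicts~\eqref{proper}.
\end{proof}

\begin{lemm}\label{osc}
We have $\int_M\omega\le2\int_{T^1(M\setminus Q)}\hat c$.
\end{lemm}

\begin{proof}
Let $c_Q$ be equal to $\hat c$ outside $Q$ and to zero over $Q$. A chain that can
be continued along $\phi^{-1}v$ can be extended to the base point $x$ of $v$. It
follows that
\begin{equation}\label{turn}
\Phi(u)\ge\Phi(\phi^{-1}v)-c_Q(v)
\end{equation}
for all $u\in T^1_xX$ with $\angle(u,-v)>\pi/4$. (Over $Q$ this holds because
$\Phi(u)=T$.) Taking $u=v$, we see that the function
$$H(v)=\Phi(v)-\Phi(\phi^{-1}v)+c_Q(v)$$
is nonnegative.

Now let $u$ minimize $\Phi$ on $T^1_xX$. For all $v$ outside two caps of radius
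$\pi/4$, both~\eqref{cap} and~\eqref{turn} apply, and then $H(v)\ge\omega(x)$.
These vectors fill at least half of the sphere. By Lemma~\ref{supp} the function
$\Phi$ is integrable on $T^1M$. Since $\phi$ preserves the measure,
$\frac12\int_M\omega\le\int H=\int c_Q$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge2$, and let $\Lambda$ be a torsion-free discrete subgroup of $G\times G$
acting properly discontinuously on $G=\SO_0(n,1)$. Then $\Lambda\backslash G$ has
finite volume if and only if the group $\Gamma$ in~\eqref{proper} is a lattice in
$G$.
\end{theorem}

\begin{proof}
If $\Gamma$ is a lattice, then $V<\infty$ by~\cite[Theorem 1]{Th}. Conversely,
suppose that $V<\infty$ and $\vol(M)=\infty$. Take the points $y_k$ from
Lemma~\ref{ray}. By~\eqref{sum} the series
$$S=\sum_k\Bigl(c(y_k,y_{k+1})+\int_{B(y_k,r)}\eps\Bigr)$$
converges. Discarding finitely many initial points, we make $S$ as small as we
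wish. After that we choose $Q$ containing the image of $B(y_0,1)$. By
Lemma~\ref{osc}, enlarging $Q$ makes $\int_M\omega$ as small as we wish.

Extend the segment $[y_{k+1},y_k]$ beyond $y_k$ by the length $L+3$, and let
$y_k'$ be its new end. Choose $a_k\in B(y_k,1)$ and $b_k\in B(y_k',1)$ at which
each of the functions $\omega+\eps$ and $\psi$ is at most three times its mean
over the ball. Both points lie in $B(y_k,r)$, and the distances $d(a_k,b_k)$ and
$d(b_k,a_{k+1})$ exceed $L$. By Lemma~\ref{loc},
$$\kappa(a_k,b_k)+\kappa(b_k,a_{k+1})\le Cc(y_k,y_{k+1}).$$
Together with~\eqref{sum}, this gives
$$\sum_k\bigl(\omega(a_k)+\omega(b_k)+c(a_k,b_k)+c(b_k,a_{k+1})\bigr)
\le CS+C\int_M\omega .$$
We make the above choices so that the right side is less than $T/2$.

Now apply~\eqref{step} along the sequence $a_0,b_0,a_1,b_1,\ldots$ Since
$\psi(a_0)=T$, we obtain $\psi(a_k)\ge T/2$ for all $k$. On the other
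hand,~\eqref{sum} and Lemma~\ref{supp} give
$\sum\psi(a_k)\le C\int_M\psi<\infty$. This contradiction proves the theorem.
\end{proof}

\section{Properties of quotients}\label{s5}

Lattices are geometrically finite. So Theorem~\ref{main} makes the results
of~\cite{GK,Th} available for all the quotients of finite volume considered here.

\begin{sled}
Suppose that $V<\infty$. Then $\Lambda$ is finitely presented, and $f$ can be
chosen with Lipschitz constant less than $1$. For such $f$ we have
$$G=\bigsqcup_{\gamma\in\Gamma}\rho(\gamma)\,\{g:gx=fx\text{ for some }x\in D\}\,\gamma^{-1}.$$
The manifold $\Lambda\backslash G$ is a bundle over $M$ with fiber $\SO(n)$, and
$$V=\vol(M)+(-1)^n\int_M\det df .$$
\end{sled}

\begin{proof}
A hyperbolic manifold of finite volume is the interior of a compact manifold, so
$\Lambda\simeq\Gamma$ is finitely presented. The contraction $f$ exists
by~\cite{GK}. For every $g$ the map $g^{-1}f$ then has exactly one fixed point.
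Hence the map $\Psi\colon X\times K\to G$ from Lemma~\ref{fix} is a
homeomorphism, which gives the decomposition and the bundle. By the area formula,
the elements $g$ whose fixed point is not regular form a null set. So
Lemma~\ref{fix} gives Tholozan's formula for $V$.
\end{proof}

\begin{zam}
The theorem extends at once to groups that have a torsion-free subgroup of finite
index, in particular to all finitely generated groups: the corresponding
projection is again a lattice. We do not treat other groups with torsion, nor the
quotients of the universal cover of $\SO_0(2,1)$.
\end{zam}

\end{document}
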